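# The hydrodynamic limit of the active exclusion process from arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erignoux proved that the two-dimensional active exclusion process, started from a product measure with a continuous profile of density below one, has subsequential limits solving a degenerate cross-diffusion equation. He left uniqueness, and hence convergence, open. We prove uniqueness and smoothness of weak solutions, and convergence of the process with exponential concentration. The results hold in every dimension $d\ge2$ and for arbitrary initial configurations whose limit profile is not fully packed everywhere. This last condition cannot be removed. The proof does not use Erignoux's theorem.

## 1. Introduction

### 1.1 The model

Fix $d\ge2$, $T>0$, a compact metric space $S$ of types, and a continuous $v:S\to\mathbb R^d$. A configuration is $\xi\in(S\sqcup\{\circ\})^{\mathbb T_N^d}$, where $\circ$ denotes a hole. Put $\eta_x=\mathbf 1_{\xi_x\ne\circ}$, $(\tau_x\xi)_y=\xi_{x+y}$ and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. Functions on $S$ are extended by zero at $\circ$.

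A particle at $x$ jumps to an empty neighbour $x+z$ at rate $N^2+\frac N2v(\xi_x)\cdot z$. It changes type according to a nonnegative rate kernel $c(\tau_x\xi,d\theta)$. We assume
$$c(\xi,d\theta)=\sum_n c_n(d\theta)\prod_{y\in\Lambda}a_{n,y}(\xi_y),\qquad \sum_n\|c_n\|_{TV}<\infty, \tag{1.1}$$
with $\Lambda$ finite, $c_n$ signed measures, and $a_{n,y}$ continuous and bounded by $1$.

The process of [E] is the case where $d=2$, $S$ is the circle, $e(\theta)=(\cos\theta,\sin\theta)$, $v=2\lambda e$, and $c$ is the probability measure proportional to $e^{\beta e(\theta)\cdot M}d\theta$, with $M=\sum_{|y|=1}e(\xi_y)$. To obtain (1.1), multiply $c$ by a smooth cutoff in $M$ and expand in a Fourier series in $M$. Each exponential factorizes over the sites.

The empirical measure is $\pi_t^N=N^{-d}\sum_x\eta_x(t)\delta_{(x/N,\xi_x(t))}$. A *profile* is a measurable family $f(u,d\theta)$, $u\in\mathbb T^d$, of nonnegative measures of mass at most $1$. We identify it with $f(u,d\theta)du$. Every weak limit of empirical measures is a profile. We fix a metric $\operatorname{dist}$ for weak convergence and write
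$$f^\omega=\int\omega\,df,\qquad \rho=f^1,\qquad h=1-\rho,\qquad P=f^v .$$

### 1.2 The equation

Let $D(\alpha)$ be the self-diffusion coefficient of symmetric simple exclusion on $\mathbb Z^d$, normalized by $D(0)=1$. We use three known facts about it: the variational formula (5.1) below [S], its smoothness on $[0,1]$ [LOV], and the bounds $D(\alpha)\asymp1-\alpha$ ([V2]; see [E, Appendix B]). The function $B(\alpha)=(1-D(\alpha))/\alpha$ is then smooth on $[0,1]$, with $B(1)=1$.

Let $E_f$ be expectation under the product measure with marginal $f+h\delta_\circ$, and set
$$\Gamma^\omega=E_f\Big[\eta_0\int(\omega(\theta)-\omega(\xi_0))\,c(\xi,d\theta)\Big].$$
With $D=D(\rho)$ and $B=B(\rho)$, the hydrodynamic equation is
$$\partial_tf^\omega+\nabla\cdot J^\omega=\Gamma^\omega,\qquad J^\omega=-D\nabla f^\omega-f^\omega B\nabla\rho+R^\omega, \tag{1.2}$$
where $R^\omega=f^\omega(B-1)P+Df^{\omega v}$. For $\omega=1$ this gives
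$$J^1=-\nabla\rho+hP,\qquad \partial_th=\Delta h+\nabla\cdot(hP). \tag{1.3}$$

A *weak solution* is a weakly continuous path of profiles $(f_t)_{0\le t\le T}$ such that $\nabla\rho\in L^2((0,T)\times\mathbb T^d)$ and (1.2) holds in distributions for every $\omega\in C(S)$. Here $D\nabla f^\omega$ means $\nabla(Df^\omega)-f^\omega D'\nabla\rho$. This is the notion used in [E], where continuity in time follows from the equation.

By (1.1), $\Gamma^\omega$ is an absolutely summable series of polynomials of bounded degree in moments of $f$. In particular, for $|\omega|\le1$ there are continuous $|\omega_n|\le1$ and $b_n\ge0$ with $\sum b_n\le C$ such that
$$|\Gamma^\omega(f)|\le C\rho,\qquad |\Gamma^\omega(f_1)-\Gamma^\omega(f_2)|\le\sum_nb_n|f_1^{\omega_n}-f_2^{\omega_n}|. \tag{1.4}$$

### 1.3 Previous results

Quastel [Q] obtained the hydrodynamic limit of coloured symmetric exclusion by Varadhan's non-gradient method [V1]. There $\rho$ solves the heat equation. Weak drifts were studied in the large deviation analysis of [QRV].

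The best previous result for the active process is Erignoux's theorem [E]. It assumes $d=2$ and a product initial law with a continuous density $\widehat\zeta(u,\theta)$ satisfying $\sup_u\int\widehat\zeta\,d\theta<1$. It states that $\pi^N$ is tight and that its limit points are concentrated on weak solutions. The remark following that theorem leaves uniqueness open. Mason, Erignoux, Jack and Bruna [MEJB] adapted the proof to Brownian orientations. Li [L] obtained a limit-point theorem for active–passive mixtures. Both works also start from product laws.

For the related mean-field equation, with $D=1-\rho$ and angular diffusion, Burger and Schulz [BS] proved uniqueness at zero drift. Alasio and Schulz [AS] proved regularity and uniqueness under additional conditions on the data. For general volume-filling systems, weak–strong uniqueness is known [HJ]. The quantitative non-gradient theory of [FGW] treats one species and smooth profiles with values in $(0,1)$.

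### 1.4 New results

Let $f_0$ be any profile with $\int\rho_0<1$. It may be discontinuous in $u$ and singular in $\theta$, and it may have empty regions and fully packed regions.

**Theorem 1.** *There is exactly one weak solution $f$ with initial value $f_0$. On $(0,T]\times\mathbb T^d$ every $f^\omega$ is smooth and $\rho<1$. Moreover $f_t^\omega\to f_0^\omega$ in $L^2$ as $t\downarrow0$.*

**Theorem 2.** *Start the process from any deterministic configurations with $\pi_0^N\to f_0$. For every $\varepsilon>0$ there is $c>0$ such that, for large $N$,*
$$\mathbb P_N\Big(\sup_{t\le T}\operatorname{dist}(\pi_t^N,f_t)>\varepsilon\Big)\le e^{-cN^d}.$$
*For random initial configurations with $\pi^N_0\to f_0$ in probability, the left side tends to zero. For the model of [E] with $\beta>0$, the hypothesis $\int\rho_0<1$ cannot be removed.*

The next theorem covers the model of [MEJB].

**Theorem 3.** *Let $S$ be the circle and $v$ a trigonometric polynomial. Replace the type changes by independent Brownian motions with generator $\kappa\partial_\theta^2$, $\kappa>0$. Then Theorem 1 and the convergence statements of Theorem 2 hold, with $\Gamma^\omega=\kappa f^{\omega''}$ and $\omega$ ranging over trigonometric polynomials.*

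Sections 2–4 prove regularity and uniqueness. The main difficulty is that the diffusivity can be as small as $e^{-C/t}$ while $\Gamma$ is nonlinear. Sections 5–6 prove convergence, which also yields existence.

Several ideas are borrowed.

- Centring the types to reduce to a tagged particle, and moving particles with two holes, come from [Q, E].
- The entropy and block estimates follow the Guo–Papanicolaou–Varadhan approach [KL].
- Lemma 5.1 is a dual form of Varadhan's lemma on closed forms. Its averaging over boxes is modelled on the Caccioppoli inequalities of [GGM, FGW].
- Bounds like Lemma 2.1(b) are due to Qian and Zheng.
- We also use DiPerna–Lions commutators, Davies' exponential tilting, and the two-scale viewpoint of Nguetseng and Allaire.

Beyond the facts about $D$, we quote only classical linear parabolic estimates [LSU], standard Markov process tools [KL], and the spectral gap of one-species exclusion [CLR].

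## 2. The heat equation with bounded drift

We view functions on $\mathbb T^d$ as periodic functions on $\mathbb R^d$. Let $K_t$ be the Gaussian kernel of $e^{t\Delta}$. Given $w_0:\mathbb T^d\to[0,1]$ with positive integral, put $\bar w(t)=K_t*w_0$ and $L_w=1-\log\bar w$. For $0<t\le1$, $k=1,2$ and $a>0$,
$$|\nabla^k\bar w|\le C(L_w/t)^{k/2}\bar w,\qquad L_w\le C_{w_0}/t, \tag{2.1}$$
$$H_a:=(e^{a|\cdot|}K_t)*w_0\le C_a\bar w. \tag{2.2}$$

For the first bound, use $|\nabla^kK_t(y)|\le Ct^{-k/2}(1+|y|^2/t)^{k/2}K_t(y)$. The region $|y|^2>16tL_w$ contributes at most $Ct^{-k/2}e^{-L_w}$. The second bound follows from $\bar w\ge ce^{-C/t}\int w_0$.

For (2.2), let $x$ be a shortest vector in $x+\mathbb Z^d$. Then $K_t(x+n)\le e^{-(|x+n|^2-|x|^2)/4}K_t(x)$ for $n\in\mathbb Z^d$. So the two kernels have comparable periodizations.

We will also use the Brownian bridge identity. With $\mathcal N$ a standard Gaussian vector,
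$$K_{t-s}(x-y)K_s(y-z)\,dy=K_t(x-z)\,\mathbb P(Y\in dy),\qquad Y=z+\tfrac st(x-z)+\sqrt{\tfrac{2s(t-s)}t}\,\mathcal N. \tag{2.3}$$

Put $\mathcal Kq(t)=\int_0^t|\nabla K_{t-s}|*q(s)\,ds$.

**Lemma 2.1.** *Given $V>0$, there are $t_*\in(0,1]$ and $C$, depending only on $V$ and $d$, such that the following hold for $t\le t_*$.*

*(a) If $q\ge0$ is bounded and $q\le A\bar w+V\mathcal Kq$ on $(0,t]$, then $q\le CA\bar w$ there.*

*(b) Let $w$ be a bounded, weakly continuous solution of $\partial_tw=\Delta w+\nabla\cdot(wb)$, with $|b|\le V$ and initial value $w_0$. Then $C^{-1}\bar w\le w\le C\bar w$ on $(0,t]$.*

*Proof.* Suppose $a\sqrt t\le1$. By (2.3),
$$\big(|\nabla K_{t-s}|*(e^{a|\cdot|}K_s)\big)(x)\le CK_t(x)\,e^{as|x|/t}\Big(\frac{|x|}t+\frac1{\sqrt{t-s}}\Big).$$
Integrating in $s$ gives $\mathcal KH_a\le(C/a)H_a$. Choose $a$ large and then $t_*$ small, so that $V\mathcal KH_a\le H_a/2$ and $V\mathcal K1\le1/2$. Iterating the hypothesis of (a) gives $q\le2AH_a$, and (2.2) proves (a).

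Duhamel's formula and (a) give the upper bound in (b). For the lower bound we may assume $b$ smooth and $w_0$ smooth and positive. Indeed, the Duhamel series converges geometrically, and its terms are continuous under bounded a.e. convergence of $b$ and $w_0$.

Let $w^\pm$ be the solutions with drifts $\pm b$. Put $q=\sqrt{w^+w^-}$ and $r=\frac12\nabla\log(w^+/w^-)$. Then
$$\partial_tq=\Delta q+(|r|^2+b\cdot r)q\ge\Delta q-\tfrac14V^2q .$$
Hence $w^+w^-\ge c\bar w^2$. Since $w^-\le C\bar w$, the lower bound follows. ∎

By restarting, (b) holds on any finite time interval. The flux $wb$ is bounded, so $w$ is also continuous for $t>0$ and $\nabla w\in L^2$.

From now on $p=4d$, and $[X]_t=\big(t^{-1}\int_{t/2}^t\|X(s)\|_p^p\,ds\big)^{1/p}$.

**Lemma 2.2.** *Let $q,F$ be smooth for $t>0$, with $\partial_tq=\Delta q+\nabla\cdot F$. For $0\le\gamma\le1$ and $t\le1$,*
$$[\bar w^{-\gamma}\nabla q]_t\le C\sup_{t/4\le s\le t}\big\|L_w\bar w^{-\gamma}(t^{-1/2}|q|+|F|)(s)\big\|_p .$$

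*Proof.* Put $a=\bar w^{-\gamma}$. Then
$$(\partial_t-\Delta)(aq)=\nabla\cdot F_1+F_0,\qquad F_1=aF-2q\nabla a,\quad F_0=q(\partial_ta+\Delta a)-F\cdot\nabla a .$$
The interior $L^p$ estimate for the heat equation gives
$$[\nabla(aq)]_t\le C\sup_{[t/4,t]}\big(t^{-1/2}\|aq\|_p+\|F_1\|_p+t^{1/2}\|F_0\|_p\big).$$
By (2.1), $|\nabla a|\le Ca\sqrt{L_w/t}$ and $|\partial_ta|+|\Delta a|\le CaL_w/t$. Finally, $a\nabla q=\nabla(aq)-q\nabla a$. ∎

## 3. Regularity of weak solutions

If $\rho_0=0$, conservation of mass makes all the results trivial. So assume $0<\int\rho_0<1$. Since $|P|\le C\rho$, equation (1.3) and Lemma 2.1 apply to both $h$ and $\rho$:
$$h\asymp\bar h:=K_t*h_0,\qquad \rho\asymp\bar\rho:=K_t*\rho_0 . \tag{3.1}$$

**Lemma 3.1.** *Let $f$ be a weak solution, $|\omega|\le1$ and $g=f^\omega$. Then $g$ is smooth for $t>0$, and $g(t)\to g(0)$ in $L^2$. Uniformly in $\omega$,*
$$\int_0^Tk(t)\,dt\le C,\qquad k(t):=\int\Big(\frac{|\nabla h|^2}h+h|\nabla g|^2+\frac{|J^\omega|^2}h\Big).$$

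*Proof.* A subscript $\epsilon$ denotes spatial convolution with an even mollifier $\varphi_\epsilon$. For $a\in H^1$,
$$\|\nabla(ag)_\epsilon-a\nabla g_\epsilon\|_2\le C\|\nabla a\|_2, \tag{3.2}$$
because the difference equals $\int\nabla\varphi_\epsilon(y)\,(a(\cdot-y)-a)\,g(\cdot-y)\,dy$.

Fix $t_0>0$. On $[t_0,T]$ the coefficient $D$ is bounded below. By (3.2) with $a=D(\rho)$,
$$\partial_tg_\epsilon=\nabla\cdot(D\nabla g_\epsilon+F^\epsilon)+\Gamma^\omega_\epsilon$$
with $F^\epsilon$ bounded in $L^2$. The energy estimate gives $\nabla g\in L^2((t_0,T)\times\mathbb T^d)$. Thus $g$ is a bounded energy solution of the scalar equation
$$\partial_tg=\nabla\cdot(D\nabla g+gB\nabla\rho-R^\omega)+\Gamma^\omega. \tag{3.3}$$

By (1.3), $\nabla\rho\in L^q$ for all $q<\infty$ away from $t=0$. The De Giorgi–Nash theorem makes $g$ Hölder continuous there, uniformly in $\omega$.

Suppose all moments lie in the parabolic Hölder class $C^{n+\alpha}$ away from $t=0$, uniformly in $\omega$. Schauder estimates applied to (1.3) give $\rho\in C^{n+1+\alpha}$. Applied to (3.3), they then give $g\in C^{n+1+\alpha}$. This proves smoothness.

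Since $J^\omega=-D\nabla g+O(|\nabla h|+h)$, for $t>0$ we have
$$\frac d{dt}\int h\log h\le-\frac12\int\frac{|\nabla h|^2}h+C,\qquad \frac d{dt}\int g^2\le-c\int h|\nabla g|^2+C\int\frac{|\nabla h|^2}h+C .$$
These inequalities give the bound on $k$.

By (3.2) with $a=\sqrt h$, we have $\|\sqrt h\,\nabla(g_\epsilon)_\epsilon\|_2^2\le Ck$. Therefore
$$\frac d{dt}\int g_\epsilon^2\le2\int J^\omega\cdot\nabla(g_\epsilon)_\epsilon+C\le C(k+1).$$
Integrate from $0$ and let $\epsilon\to0$. This gives $\limsup_{t\downarrow0}\|g(t)\|_2\le\|g(0)\|_2$, so weak convergence at $t=0$ is strong. ∎

## 4. Uniqueness

Let $f_1,f_2$ be weak solutions with the same initial value. It suffices to prove equality on a short interval, because the set of times at which they agree is closed and the argument can be restarted. So take $T\le\min(t_*,1/2)$. Constants may depend on $f_0$, but not on $T$ or $\omega$.

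Write $\delta X=X_1-X_2$, $\rho=\rho_1$, $h=h_1$ and $\|X\|_*=(\int\rho|X|^p)^{1/p}$. Define
$$Z=\sup_{|\omega|\le1}\Big(\sup_{0<t\le T}\|\delta f^\omega/\rho\|_*+\|h^{-1/2}\delta J^\omega\|_{L^2((0,T)\times\mathbb T^d)}\Big).$$
It is finite by (3.1) and Lemma 3.1. By (1.4), $\|\delta\Gamma^\omega/\rho\|_*\le CZ$. Note also that $\|X\|_*\le\|X\|_p\le\|X/\rho\|_*$. We will prove
$$Z\le CT^{1/8}Z. \tag{4.1}$$
We may assume $Z>0$.

### Step 1. The hole densities

We claim that
$$|\delta h(t)|\le Ct^{1/8}Z\,\bar h(t). \tag{4.2}$$
Duhamel's formula gives $|\delta h|\le|\Sigma|+V\mathcal K|\delta h|$, where $V=\|v\|_\infty$ and
$$\Sigma(t,x)=\int_0^t\!\!\int\nabla K_{t-s}(x-y)\cdot(h_2\,\delta P)(s,y)\,dy\,ds .$$
By Lemma 2.1(a), it is enough to prove the bound for $\Sigma$.

Fix $(t,x)$ and put
$$m_s(dy)=\frac{K_{t-s}(x-y)\bar h(s,y)}{\bar h(t,x)}\,dy,\qquad n=\frac{y-x}{2(t-s)},\qquad \hat s=\min(s,t-s).$$
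Then $m_s$ is a probability measure, and
$$\frac{\Sigma(t,x)}{\bar h(t,x)}=\int_0^t\!\!\int \frac{h_2}{\bar h}\;n\cdot\delta P\;dm_s\,ds. \tag{4.3}$$
By (2.3), $m_s$ is a mixture of Gaussians of variance at least $\hat s$. By (2.2), $|x-z|$ has bounded moments under the mixing measure. Hence, for periodic $X$,
$$\|X\|_{L^q(m_s)}\le C\hat s^{-d/(2q)}\|X\|_q,\qquad \|n\|_{L^4(m_s)}\le C\big(t^{-1}+(t-s)^{-1/2}\big). \tag{4.4}$$
In particular, $\|\delta P\|_{L^p(m_s)}\le C\hat s^{-1/8}Z$.

Let $\chi=\chi_0(\sqrt s\,L_h)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. We split (4.3) into three parts.

*(i) The part carrying $\chi$.* By (2.1), $|\Delta(\chi\bar h)|\le Cs^{-3/2}\bar h$. Use the identity $|n|^2K_{t-s}=\Delta K_{t-s}+\frac d{2(t-s)}K_{t-s}$ and integrate by parts. This gives $\int|n|^2\chi\,dm_s\le C\hat s^{-3/2}$. So this part is at most
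$$CZ\int_0^t\hat s^{-7/8}ds\le Ct^{1/8}Z .$$

*(ii) The part carrying $1-\chi$, for $s>t-t^2$.* By (4.4), it is at most $Ct^{3/4}Z$.

*(iii) The part carrying $1-\chi$, for $s\le t-t^2$.* Here particles have barely moved, and we use the equation for $\delta P$:
$$\delta P(s)=\int_0^s\delta\Gamma^v-\nabla\cdot Q(s),\qquad Q(s)=\int_0^s\delta J^v .$$
The first term has $L^p$ norm at most $CsZ$. By (4.4), it contributes at most $Ct^{7/8}Z$.

For $s'<s$ we have $\bar h(s')\le\min\{1,(s/s')^{d/2}\bar h(s)\}\le(s/s')^{1/2}\bar h(s)^{1/d}$. Cauchy–Schwarz in time therefore gives
$$\|Q(s)\mathbf 1_{\{L_h(s)\ge s^{-1/2}\}}\|_2\le Ce^{-1/(2d\sqrt s)}Z .$$
Integrate the term containing $\nabla\cdot Q$ by parts in $y$. The resulting integrand, with respect to $m_s$, is supported in $\{L_h\ge s^{-1/2}\}$ and bounded by
$$C\Big(|n|^2+\frac1{t-s}+|n|\frac{|\nabla h_2|}{\bar h}+|n||\nabla\chi|\Big)|Q| .$$
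Here $\hat s\ge s^2$ and $|\nabla\chi|\le Cs^{-1/4}$. By Hölder's inequality and (4.4), its integral is at most
$$Cs^{-C}e^{-1/(2d\sqrt s)}\big(1+\|\nabla h_2/\bar h\|_p\big)Z .$$
Lemma 2.2 with $\gamma=1$ gives $[\nabla h_2/\bar h]_s\le Cs^{-3/2}$. So the integral over $s$ is at most $CtZ$. This proves (4.2).

### Step 2. Equations for the ratios

Fix $|\omega|\le1$ and put $\psi=f_1^\omega/\rho$ and $\phi=\delta f^\omega/\rho$. Then $|\psi|\le1$ and $|\phi|\le C$. Let $j=-\nabla\rho+hP_1$. By (1.3),
$$\mathcal TX:=\rho\,\partial_tX+j\cdot\nabla X=\partial_t(\rho X)+\nabla\cdot(Xj).$$
Using $D_1+\rho B_1=1$, we find
$$J_1^\omega=\psi j-\rho D_1\nabla\psi-r_1,\qquad \delta J^\omega=\phi j-\rho D_2\nabla\phi-\rho\,\delta D\,\nabla\psi-r. \tag{4.5}$$
Here $r_1=\psi hP_1-R_1^\omega=O(\rho h)$, and
$$r=\phi hP_1+(\psi-\phi)\big(\delta D\,\nabla\rho+\rho\,\delta(B\nabla\rho)\big)-\delta R^\omega .$$
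Consequently
$$\mathcal T\psi=\nabla\cdot(\rho D_1\nabla\psi+r_1)+\Gamma_1^\omega,\qquad \mathcal T\phi=\nabla\cdot(\rho D_2\nabla\phi+\rho\,\delta D\,\nabla\psi+r)+\delta\Gamma^\omega. \tag{4.6}$$

Put $\zeta=|\nabla\rho|/(\rho\sqrt h)$ and $\tilde r=|r|/(\rho\sqrt h)$. From (4.2) and $|B_i-1|+D_i\le Ch$,
$$\tilde r\le C\Big(t^{1/8}Z(1+\zeta)+\frac{|\nabla\delta h|}{\sqrt h}+\frac{|\delta f^\omega|+|\delta P|+|\delta f^{\omega v}|}\rho\Big).$$
Since $\max(\rho,h)\ge1/2$,
$$\|\zeta\|_*\le C\big(\|\bar\rho^{-1+1/p}\nabla\rho\|_p+\|\bar h^{-1/2}\nabla h\|_p\big).$$
The functions $L_\rho\bar\rho^{1/p}$ and $L_h\bar h^{1/2}$ are bounded. Lemma 2.2, applied to $\rho$, $h$ and $\delta h$, therefore gives
$$[\bar\rho^{-1+1/p}\nabla\rho]_t+[\bar h^{-1/2}\nabla h]_t\le Ct^{-1/2},\qquad[\bar h^{-1/2}\nabla\delta h]_t\le Ct^{-3/8}Z .$$
Summing over dyadic time intervals, we obtain for $\tau\le T$
$$\int_0^\tau t^{1/4}\|\zeta\|_*^2\,dt\le C\tau^{1/4},\qquad\int_0^\tau\|\tilde r\|_*^2\,dt\le C\tau^{1/4}Z^2. \tag{4.7}$$

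### Step 3. A Lyapunov functional

The term $\rho\,\delta D\,\nabla\psi$ in (4.6) will be absorbed by the dissipation of $\psi$. Let $\epsilon\in(0,1)$ be a small constant, chosen below. Fix $\tau\le T$ and put
$$A=\tau^{1/8}Z/\epsilon,\qquad\Theta=(\phi^2+A^2)^{1/2},\qquad I(t)=\int\rho\,\Theta^p(1+\epsilon\psi^2).$$
By (4.2), $|\delta D|\le C\epsilon\Theta h$ on $(0,\tau]$. We have $I'=\int(M_1\mathcal T\phi+M_2\mathcal T\psi)$, where $M_1=p(1+\epsilon\psi^2)\Theta^{p-2}\phi$ and $M_2=2\epsilon\psi\Theta^p$. For some function $a$ with $p\le a\le2p^2$,
$$\nabla M_1=a\Theta^{p-2}\nabla\phi+O(\epsilon\Theta^{p-1}|\nabla\psi|),\qquad\nabla M_2=2\epsilon\Theta^p\nabla\psi+O(\epsilon\Theta^{p-1}|\nabla\phi|).$$
Set
$$X_1=\sqrt{\rho h}\,\Theta^{p/2-1}|\nabla\phi|,\quad X_2=\sqrt{\rho h}\,\Theta^{p/2}|\nabla\psi|,\quad X_3=\sqrt\rho\,\Theta^{p/2-1}(\Theta+\tilde r).$$
After integration by parts, the divergence terms in (4.6) contribute to $I'$ at most
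$$\int\Big(-cX_1^2-c\epsilon X_2^2+C\epsilon X_1X_2+C\epsilon^2X_2^2+C(X_1+\epsilon X_2)X_3\Big),$$
with $c,C$ independent of $\epsilon$. The other terms contribute at most $C\int(\Theta^{p-1}|\delta\Gamma^\omega|+\rho\Theta^p)$.

Now fix $\epsilon$ small enough. Young's and Hölder's inequalities give
$$I'+c\int(X_1^2+X_2^2)\le CI+CI^{1-2/p}\big(\|\tilde r\|_*^2+Z^2\big). \tag{4.8}$$
By Lemma 3.1, $\int\rho|\phi|\to0$ as $t\downarrow0$. Since $\phi$ is bounded, $\limsup_{t\downarrow0}I\le2A^p$.

Gronwall's lemma for $I^{2/p}$, together with (4.7), gives $I\le CA^p$ on $(0,\tau]$. Integrating (4.8) then gives $\int_0^\tau\!\int(X_1^2+X_2^2)\le CA^p$. Since $\Theta\ge\max(A,|\phi|)$, for every $\tau\le T$,
$$\|\phi(\tau)\|_*\le C\tau^{1/8}Z,\qquad\int_0^\tau\!\!\int\rho h|\nabla\phi|^2\le C\tau^{1/4}Z^2,\qquad\int_0^\tau\!\!\int\rho h|\nabla\psi|^2\le C. \tag{4.9}$$

### Step 4. Conclusion

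By (4.5),
$$h^{-1/2}|\delta J^\omega|\le C\Big(\rho|\phi|(1+\zeta)+\sqrt{\rho h}\,|\nabla\phi|+T^{1/8}Z\sqrt{\rho h}\,|\nabla\psi|+\rho\tilde r\Big).$$
Since $p\ge4$, the first term has spatial $L^2$ norm at most $C\|\phi\|_*\|1+\zeta\|_*$. By (4.7) and (4.9), all four terms have space-time $L^2$ norm at most $CT^{1/8}Z$.

Together with the first bound in (4.9), this proves (4.1). Thus $Z=0$ for small $T$, and uniqueness follows. ∎

## 5. Local divergence-free flows

Let $\Omega=\{\eta\in\{0,1\}^{\mathbb Z^d}:\eta_0=1\}$ be the set of environments seen from a tagged particle. Let $E^0_\alpha$ denote Bernoulli expectation on $\Omega$, with $0<\alpha<1$.

When $\eta_y=1$ and $\eta_{y+e_i}=0$, let $T_{y,i}\eta$ be the environment after the jump $y\to y+e_i$. For $y=0$ this includes recentring at the tagged particle. Each $T_{y,i}$ is a measure-preserving bijection onto its image, for every $\alpha$.

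A *flow* is a family $\Phi=(\Phi_{y,i})$ of functions on $\Omega$ such that $\Phi_{y,i}$ vanishes outside the domain of $T_{y,i}$. Flows with $\|\Phi\|_\alpha^2=\sum_{y,i}E^0_\alpha\Phi_{y,i}^2<\infty$ form a Hilbert space. A flow is *local* if it has finitely many nonzero components, each a local function.

For a local function $\chi$ and a local flow $\Phi$, put
$$(\nabla\chi)_{y,i}=\eta_y(1-\eta_{y+e_i})(\chi\circ T_{y,i}-\chi),\qquad\nabla^*\Phi=\sum_{y,i}\big(\Phi_{y,i}\circ T_{y,i}^{-1}-\Phi_{y,i}\big).$$
Here $\Phi_{y,i}\circ T_{y,i}^{-1}$ is zero off the image of $T_{y,i}$. These operators are adjoint for every $\alpha$. We call $\Phi$ *divergence-free* if $\nabla^*\Phi=0$, a condition that does not involve $\alpha$.

Let $\mathsf e^i$ be the flow whose only nonzero component is $\mathsf e^i_{0,i}=1-\eta_{e_i}$. Spohn's variational formula [S] reads
$$\inf_{\chi\text{ local}}\Big\|\sum_ia_i\mathsf e^i+\nabla\chi\Big\|_\alpha^2=D(\alpha)|a|^2. \tag{5.1}$$
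Let $\hat{\mathsf e}^k$ be the projection of $\mathsf e^k$ onto the orthogonal complement of the gradients. By polarization,
$$\langle\hat{\mathsf e}^k,\mathsf e^i\rangle_\alpha=D(\alpha)\delta_{ik}. \tag{5.2}$$

**Lemma 5.1.** *Every flow $\Phi$ orthogonal to all gradients is a limit of local divergence-free flows.*

*Proof.* Write $E_A$ for conditional expectation given $\eta|_A$, and $E_k=E_{\Lambda_k}$. Let $\Pi_k$ be the orthogonal projection that applies $E_k$ to the components with $y,y+e_i\in\Lambda_k$ and deletes the others. The local flows
$$\Phi^n=\frac1n\sum_{k=n+1}^{2n}\Pi_k\Phi$$
converge to $\Phi$. We will correct their divergence.

The function $\nabla^*\Phi^n$ depends only on $\Lambda'=\Lambda_{3n}\setminus\{0\}$. It has mean zero under every Bernoulli measure, hence at each fixed particle number in $\Lambda'$. Let $\nabla'$ be the part of $\nabla$ on bonds inside $\Lambda'$.

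The spectral gap of exclusion on a finite graph equals that of the random walk [CLR]. On $\Lambda'$ this gap is at least $cn^{-2}$, because for $d\ge2$ paths can bypass the origin. Hence there is a function $\phi$ of $\eta|_{\Lambda'}$ with
$$\nabla^*\nabla'\phi=\nabla^*\Phi^n,\qquad\|\phi\|\le Cn\|\nabla'\phi\|.$$
The flow $\Phi^n-\nabla'\phi$ is local and divergence-free. It remains to show that $\|\nabla'\phi\|\to0$.

Since $\Phi$ is orthogonal to gradients,
$$\|\nabla'\phi\|^2=\langle\Phi^n,\nabla\phi\rangle=\frac1n\sum_{k=n+1}^{2n}\langle\Phi,\Pi_k\nabla\phi-\nabla E_k\phi\rangle. \tag{5.3}$$
Put $\epsilon_n=\|\Phi-\Pi_n\Phi\|$, which tends to zero. Only two kinds of components contribute to (5.3).

*Bonds $b$ crossing the boundary of $\Lambda_k$.* Let $z$ be the outer endpoint and put $\phi_z=(E_{\Lambda_k\cup\{z\}}-E_k)\phi$. The component equals
$$(\nabla\phi_z)_b-E_{\Lambda_k\cup\{z\}}(\nabla\phi)_b .$$
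The site $z$ determines both $k$ and $b$. In the orthogonal basis $\prod_{x\in A}(\eta_x-\alpha)$, the function $\phi_z$ collects the sets with $A\setminus\Lambda_k=\{z\}$. So $\sum_z\|\phi_z\|^2\le\|\phi\|^2$. These components therefore contribute at most $\epsilon_n(2\|\phi\|+\|\nabla'\phi\|)$ to the sum over $k$.

*Jumps $(0,i)$ of the tagged particle.* With $\psi=(1-\eta_{e_i})\,\phi\circ T_{0,i}$, the component equals $(E_{\Lambda_k}-E_{\Lambda_k+e_i})\psi$. The sum of these operators is diagonal in the same basis, with entries
$$\sum_{k=n+1}^{2n}\big(\mathbf 1_{A\subset\Lambda_k}-\mathbf 1_{A\subset\Lambda_k+e_i}\big)\in\{-1,0,1\}.$$
Indeed, the least $k$ for which the two inclusions hold differ by at most one. The entries vanish when $A\subset\Lambda_n$. So these components contribute at most $d\,\epsilon_n\|\phi\|$.

Thus (5.3) gives $\|\nabla'\phi\|^2\le C\epsilon_n\|\nabla'\phi\|$, as required. ∎

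## 6. The hydrodynamic limit

**Proposition 6.1.** *Take deterministic initial configurations with $\pi_0^N\to f_0$. Let $\mathcal A_N$ be events with $\log\mathbb P_N(\mathcal A_N)=o(N^d)$ along a subsequence, and put $\mathbb Q_N=\mathbb P_N(\cdot\mid\mathcal A_N)$. Along this subsequence, the laws of $\pi^N$ under $\mathbb Q_N$ are tight. Every limit is concentrated on weak solutions with initial value $f_0$.*

Below, "w.h.p." means with $\mathbb Q_N$-probability at least $1-e^{-cN^d}$ for some $c>0$ and all large $N$. Such a bound under $\mathbb P_N$ implies one under $\mathbb Q_N$.

We will discard martingales of two kinds: compensated sums over particle jumps with increments $O(N^{-d-1})$, and compensated sums over type changes with increments $O(N^{-d})$. Their predictable quadratic variation is $O(N^{-d})$. By the exponential martingale inequality, w.h.p. they are uniformly smaller than any fixed positive number.

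### 6.1 A bound on currents, and tightness

Fix a finite Borel partition of $S$ and call its cells *colours*. Let $\sigma_t$ be the configuration of colours and holes. In its own filtration, $\sigma$ has intensity $N^2+O(N)$ for each allowed jump and $O(1)$ for each recolouring. This is because its intensities are conditional expectations of the original rates.

Let $\mathbb P_N^{\rm ref}$ be the stationary colour process with jump rates $N^2$ and all recolouring rates equal to $1$. It is reversible for the uniform measure $\nu$.

Let $q$ and $r$ denote the true and reference intensities. By Girsanov's formula, the squared likelihood ratio is the product of three factors: an initial factor at most $C^{N^d}$, a nonnegative supermartingale starting at $1$, and $\exp\int_0^T\sum(q-r)^2/r\,dt\le e^{CN^d}$. For the laws of the colour path we therefore have
$$\mathbb E_N^{\rm ref}\big[(d\mathbb Q_N/d\mathbb P_N^{\rm ref})^2\big]\le e^{CN^d}. \tag{6.1}$$
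Constants may depend on the partition.

A *weight* is a function $w(t,\sigma,\sigma')=-w(t,\sigma',\sigma)$ on pairs of configurations related by a particle jump. Put
$$\mathcal J_N(w)=N^{-d-1}\sum_{\text{jumps}}w(t,\sigma_{t-},\sigma_t).$$
If $\|w\|_\infty\le N$, then w.h.p., with constants independent of $w$,
$$\mathcal J_N(w)\le C+N^{-d}\int_0^T\sum_{\sigma'}w(t,\sigma_t,\sigma')^2\,dt. \tag{6.2}$$

To prove this, consider the operator
$$\varphi\mapsto N^2\sum_{\sigma'}\big(e^{w/N}\varphi(\sigma')-\cosh(w/N)\varphi(\sigma)\big).$$
By antisymmetry of $w$, its quadratic form in $L^2(\nu)$ is
$$-\tfrac12N^2\sum_{\sigma,\sigma'}\nu(\sigma)\cosh(w/N)\big(\varphi(\sigma')-\varphi(\sigma)\big)^2\le0 .$$
The recolouring generator is also nonpositive. The Feynman–Kac formula gives
$$\mathbb E_N^{\rm ref}\exp\Big(N^d\mathcal J_N(w)-N^2\int_0^T\sum_{\sigma'}(\cosh(w/N)-1)\,dt\Big)\le1 .$$
Now use $\cosh x-1\le x^2$ for $|x|\le1$, Markov's inequality, and Cauchy–Schwarz with (6.1). This proves (6.2).

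Suppose $w$ is supported in a time interval of length $\tau\ge N^{-2}$. Applying (6.2) to $\pm w/(\sqrt\tau\|w\|_\infty)$ gives, w.h.p.,
$$|\mathcal J_N(w)|\le C\sqrt\tau\,\|w\|_\infty. \tag{6.3}$$
In particular, weights of size $O(1/N)$ are negligible.

Let $G$ be smooth and $\omega$ a function of the colour. The change of $\langle\pi^N,G\omega\rangle$ due to particle jumps is $\mathcal J_N(w)$ for a bounded weight. Apply (6.3) to all intervals with endpoints on a grid of mesh $N^{-2}$.

By Poisson domination, w.h.p. there are $O(N^d)$ jumps between consecutive grid points. Likewise, for fixed $\tau\le1$, there are $O(\tau N^d)$ type changes in any interval of length $\tau$. So w.h.p. $\langle\pi^N,G\omega\rangle$ oscillates by at most $C\sqrt\tau$ on all such intervals.

As the partition varies, the functions $G\omega$ span a space that approximates every continuous function uniformly. Thus $\pi^N$ is tight, and its limits are continuous paths of profiles starting at $f_0$.

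Pass to a subsequence converging in law to a random path $f$. Choose refining partitions of $S$, with diameters tending to zero, whose cell boundaries are null for the measure $\mathbb E\iint f_t(u,\cdot)\,du\,dt$. From now on we use only these partitions. All convergences below are in law, jointly with $\pi^N\to f$ and with each other.

### 6.2 Positivity of the hole density

The symmetric part of the generator acts on $\eta_x$ as the discrete Laplacian. Each term of the asymmetric part contains the factor $1-\eta_{x+z}$ of the target site. Dynkin's formula therefore gives, almost surely,
$$\Big|\iint h(\partial_tG+\Delta G)\Big|\le C\iint h|\nabla G|\qquad\text{for all }G\in C_c^\infty((0,T)\times\mathbb T^d).$$
By Hahn–Banach, $\partial_th=\Delta h+\nabla\cdot(hb)$ with $b$ bounded. Each asymmetric term also contains $\eta_x$, so the same argument applies to $\rho$. By Lemma 2.1, almost surely,
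$$\nabla\rho\in L^2,\qquad\rho\text{ is continuous and }0<\rho<1\text{ for }t>0. \tag{6.4}$$

### 6.3 Local equilibrium

**Lemma 6.2.** *Let $G$ be continuous, and let $F$ be a uniform limit of local functions of colours. Then*
$$\int_0^TN^{-d}\sum_xG(t,x/N)F(\tau_x\xi_t)\,dt\longrightarrow\iint G\,E_{f_t(u)}F\,du\,dt .$$

*Proof.* We may assume that $F$ is a local function of the colours of one partition. Let $\mu$ be the law of $\sigma_t$ under $\mathbb Q_N$, averaged over time and translations. Let $m$ be the empirical distribution of $\sigma$ in $\Lambda_{\epsilon N}$. By the choice of partitions and Lebesgue differentiation, it suffices to show that
$$\lim_{\epsilon\to0}\limsup_N\ \mu\Big[\Big(\frac1{|\Lambda_{\epsilon N}|}\sum_{x\in\Lambda_{\epsilon N}}F(\tau_x\sigma)-E_mF\Big)^2\Big]=0. \tag{6.5}$$

Let $\vartheta$ be the largest total variation distance between $\mu$ and its image under a transposition of two sites of $\Lambda_{2\epsilon N}$. The laws of $\sigma$ on any two $k$-tuples of distinct sites in this box differ by at most $k\vartheta$.

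Expand the square in (6.5). Each term is an average of the same function $F\otimes F$ over tuples of sites, almost all of which have distinct entries. So the expectation is at most $C_F\vartheta+o(1)$, and it remains to bound $\vartheta$.

By (6.1) and Jensen's inequality, the colour path has relative entropy at most $CN^d$. The Donsker–Varadhan bound states that this entropy dominates $T$ times the Dirichlet form of the square root of the time-averaged density. By convexity and translation invariance, for each bond $b$,
$$\sum_\sigma\big(\sqrt{\mu(s_b\sigma)}-\sqrt{\mu(\sigma)}\big)^2\le CN^{-2}.$$
Here $s_b$ exchanges the two ends of $b$ if at least one is empty, and is the identity otherwise. Hence a composition of $n$ maps $s_b$ changes $\mu$ by at most $Cn/N$ in total variation.

On $\eta$, the map $s_b$ is the ordinary transposition. So the analogue of $\vartheta$ for $\eta$ is at most $C\epsilon$, and the lemma holds for functions of $\eta$. With (6.4), it follows that
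$$\lim_{l\to\infty}\lim_N\mu(\Lambda_l\text{ contains at most three holes})=0. \tag{6.6}$$

Now fix $x\neq y$ in $\Lambda_{2\epsilon N}$ and two further sites $z,z'\in\Lambda_l$. We claim that, on the event that $z,z'$ are empty, the transposition of $x,y$ equals a fixed composition of $O(\epsilon N)$ maps $s_b$.

Deleting three sites from the torus increases distances by at most a constant, so a hole can be steered around up to three given sites. Mark the two holes and proceed as follows.

1. Move the first hole in front of the content of $x$, avoiding the contents of $x$ and $y$, and swap. Repeat until these two contents are adjacent. Each repetition after the first costs $O(1)$ moves.
2. Bring both holes to the other two corners of a unit square containing these contents.
3. Exchange the two contents by moves within the square.
4. Undo the moves of steps 1 and 2.

Every move involves a marked hole, which proves the claim.

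Summing over $z,z'$ gives
$$\vartheta\le C|\Lambda_l|^2\epsilon+2\mu(\Lambda_l\text{ contains at most three holes}).$$
Let $N\to\infty$, then $\epsilon\to0$, then $l\to\infty$, and use (6.6). ∎

### 6.4 Identification of the current

Fix a partition. For a function $\omega$ of the colour and a local flow $\Phi$, put
$$\Psi_i[\omega,\Phi](\sigma)=\sum_y\omega(\sigma_{-y})\,\Phi_{y,i}(\tau_{-y}\eta).$$
This vanishes unless $\eta_0=1$ and $\eta_{e_i}=0$. For $G\in C_c^\infty((0,T)\times\mathbb T^d)$, give the jump $x\to x+e_i$ from $\sigma$ the weight $G(t,x/N)\Psi_i(\tau_x\sigma)$, and give its reverse the opposite weight. Denote the resulting current by $\mathcal J_N(G,\omega,\Phi)$.

These variables are tight by (6.3). Along a further subsequence they converge jointly as:

- $G$ ranges over a countable dense family stable under differentiation;
- $\omega$ ranges over a basis;
- $\Phi$ ranges over the $\mathsf e^i$ and over countable spanning sets of the gradients and of the local divergence-free flows.

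For a rational linear combination $W=\sum_kG_k\Psi[\omega_k,\Phi_k]$, inequality (6.2) and Lemma 6.2 bound the limit current by $C+2\sum_i\iint E_fW_i^2$. By scaling, the limit is almost surely a bounded linear functional of $W$ in this $L^2$ norm.

Fix a realization. The Riesz theorem gives functions $U_i(t,u,\sigma)$ with $\sum_i\iint E_fU_i^2<\infty$ such that the limit of $\mathcal J_N(G,\omega,\Phi)$ is $\iint G\,\ell(\omega,\Phi)$, where
$$\ell(\omega,\Phi)=\sum_iE_f\big[U_i\,\Psi_i[\omega,\Phi]\big]\in L^2(dt\,du). \tag{6.7}$$
We derive three identities for $\ell$. They extend from the countable families by linearity and density.

**Conservation.** Put $\tilde J_i^\omega=\ell(\omega,\mathsf e^i)$. Decompose the increments of $\langle\pi^N_t,G_t\omega\rangle$ into particle jumps and type changes, and apply Lemma 6.2 to the compensator of the latter. For $\omega=1$, also compute the compensator of the current, whose symmetric part is $N^2(\eta_x-\eta_{x+e_i})$. We get
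$$\partial_tf^\omega+\nabla\cdot\tilde J^\omega=\Gamma^\omega,\qquad\tilde J^1=-\nabla\rho+hP. \tag{6.8}$$

**Gradients.** Consider $N^{-d-1}\sum_xG(t,x/N)\omega(\sigma_x)\chi(\tau_x\eta)$. It vanishes at times $0$ and $T$. Its changes due to $\partial_tG$ and to type changes total $O(1/N)$. Its increments at particle jumps define a weight that differs by $O(1/N)$ from that of $\mathcal J_N(G,\omega,\nabla\chi)$. By (6.3),
$$\ell(\omega,\nabla\chi)=0. \tag{6.9}$$

**Divergence-free flows.** Let $\nabla^*\Phi=0$. Define the polynomials
$$A_i(\alpha)=E^0_\alpha\Phi_{0,i}=\langle\Phi,\mathsf e^i\rangle_\alpha,\qquad\tilde A_i(\alpha)=\sum_{y\ne0}E^0_\alpha\Phi_{y,i}.$$
In the $y$-th term of the weight, replace $G(t,x/N)$ by $G(t,(x-y)/N)$. This changes the weight by $O(1/N)$, so it does not affect the limit.

We now compute the compensator. Because $\nabla^*\Phi=0$, the contributions of the rates $N^2$ cancel, apart from the shift of $G$ in backward jumps of the tagged particle. What remains is exactly
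$$\int_0^TN^{1-d}\sum_{x,i}\Big(G\big(t,\tfrac xN\big)-G\big(t,\tfrac{x-e_i}N\big)\Big)\,\omega(\sigma_x)\,(\Phi_{0,i}\circ T_{0,i}^{-1})(\tau_x\eta)\,dt .$$
By Lemma 6.2, this converges to $\sum_i\iint\partial_iG\,f^\omega A_i(\rho)$.

The asymmetric rates contribute $\sum_i\iint G\,E_f[v_i(\xi_0)\Psi_i]$ in the limit, half from forward jumps and half from backward jumps. Given $\eta$, the types under $E_f$ are independent with law $f/\rho$. Therefore
$$\ell(\omega,\Phi)=\sum_i\Big(-\partial_i\big(f^\omega A_i(\rho)\big)+f^{\omega v_i}A_i(\rho)+f^\omega\frac{P_i}\rho\tilde A_i(\rho)\Big). \tag{6.10}$$

**Local regularity.** Take a point with $t>0$ and let $\alpha\in(0,1)$ be the value of $\rho$ there. By Lemma 5.1 and (5.2), there are local divergence-free flows $\Phi^1,\dots,\Phi^d$ whose matrix $(A_i^k(\alpha))$ is invertible. By (6.4), $(A^k_i(\rho))$ is invertible near that point.

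By (6.7) and (6.10), $\sum_i\partial_i(f^\omega A_i^k(\rho))\in L^2$. Test against smooth functions multiplied by entries of the inverse matrix, which is allowed because $\nabla\rho\in L^2$. This gives $\nabla f^\omega\in L^2_{\rm loc}$. Thus, outside a single null set of $(t,u)$, the identities (6.9) and (6.10) hold pointwise for all $\omega$, $\chi$ and $\Phi$.

**The pointwise computation.** Fix such a point. Let $a$ be the value of $f^\omega/\rho$ there, and put $\hat\omega=\omega-a$ on $S$. Given $\eta$, the variables $\hat\omega(\sigma_x)$ are independent and centred. Hence
$$\sum_iE_f\,\Psi_i[\hat\omega,\Phi]^2=f^{\hat\omega^2}\,\|\Phi\|_\rho^2 .$$
By (6.7), $\ell(\hat\omega,\cdot)$ extends to a bounded functional on flows. It vanishes on gradients by (6.9). Since $f^{\hat\omega}=0$ at our point, (6.10) becomes
$$\ell(\hat\omega,\Phi)=\sum_i\big(f^{\hat\omega v_i}-\partial_if^{\hat\omega}\big)\langle\Phi,\mathsf e^i\rangle_\rho$$
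for local divergence-free $\Phi$. Here $a$ is held constant in the derivative.

By Lemma 5.1, the same identity holds for $\Phi=\hat{\mathsf e}^k$. Also $\ell(\hat\omega,\mathsf e^k)=\ell(\hat\omega,\hat{\mathsf e}^k)$, because the difference of these flows is a limit of gradients. So (5.2) gives $\tilde J^{\hat\omega}=D(f^{\hat\omega v}-\nabla f^{\hat\omega})$. Combining this with (6.8),
$$\tilde J^\omega=D\big(f^{\omega v}-aP-\nabla f^\omega+a\nabla\rho\big)+a(-\nabla\rho+hP)=J^\omega .$$

Thus (1.2) holds for every function of the colour, for each of our partitions. Write $D\nabla f^\omega=\nabla(Df^\omega)-f^\omega D'\nabla\rho$. Uniform approximation then extends (1.2) to all $\omega\in C(S)$. This proves Proposition 6.1. ∎

## 7. Proofs of the theorems

**Theorem 1.** By the law of large numbers, every profile is a limit of empirical measures. Proposition 6.1 without conditioning therefore gives existence. Section 3 gives regularity, and Section 4 gives uniqueness.

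**Theorem 2.** Suppose the exponential bound fails. Then the events $\mathcal A_N=\{\sup_t\operatorname{dist}(\pi_t^N,f_t)>\varepsilon\}$ satisfy the hypothesis of Proposition 6.1 along a subsequence. By uniqueness, $\pi^N\to f$ in $\mathbb Q_N$-probability. The convergence is uniform in time because $f$ is continuous. This contradicts $\mathbb Q_N(\mathcal A_N)=1$.

For random initial data, realize $\pi_0^N\to f_0$ almost surely, condition on the initial configuration, and use dominated convergence.

To see that $\rho_0\equiv1$ must be excluded, take the model of [E] with $\beta>0$ and $N$ even. Fill the torus with the angles $0$ and $\pi$, either as a checkerboard or in alternating columns. Both sequences have profile $\frac12(\delta_0+\delta_\pi)$, and no particle can move.

Initially $|M|=4$ at every site in the first case, and $M=0$ in the second. The expectation of $\langle\pi_t^N,\cos2\theta\rangle$ is therefore, respectively,
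$$1-t+t\,\frac{I_2(4\beta)}{I_0(4\beta)}+O(t^2)\qquad\text{and}\qquad1-t+O(t^2),$$
where $I_k$ are the modified Bessel functions. The errors are uniform in $N$ because the rates are bounded and local. Since $I_2(4\beta)>0$, the initial profile does not determine the limit. ∎

**Theorem 3.** We go through the places where the type dynamics was used.

*Sections 3 and 4.* Restrict $\omega$, including in the definition of $Z$, to the modes $\cos k\theta$ and $\sin k\theta$. Then $\Gamma^\omega=-\kappa k^2f^\omega$. The components of $v$ and $\omega v$ are combinations of boundedly many modes with bounded coefficients.

Each step of the regularity bootstrap involves only finitely many modes, so it needs no uniformity in $k$. The term $\Gamma^\omega$ contributes nonpositively to the energy estimates of Lemma 3.1. Its contribution to $I'$ in Step 3 is
$$-\kappa k^2\int\rho\,(M_1\phi+M_2\psi)\le0 .$$
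Step 1 uses only $\|\delta\Gamma^v\|_p\le CZ$, which still holds. So regularity and uniqueness follow as before.

*Section 6.* Let $\mathbb P_N^0$ be the law of the process with $v=0$. Girsanov's formula gives $\mathbb E_N^0[(d\mathbb P_N/d\mathbb P_N^0)^2]\le e^{CN^d}$.

Fix $t_0>0$. Under $\mathbb P^0_N$, given the particle paths, the angles at time $t_0$ are independent with bounded densities. So on $[t_0,T]$ we have $\mathbb P_N^0\le C_{t_0}^{N^d}\,\mathbb P_N^{\rm ref}$. Here the reference is now the stationary reversible process with $v=0$, density $1/2$ and uniform angles.

Hence (6.1) holds on $[t_0,T]$ for the full path $\xi$. The proofs of (6.2), (6.3) and Lemma 6.2 then apply on this interval, and weights may depend on the true angles. For smooth $\omega$, Itô's formula replaces the type-change terms by the drift $\kappa\omega''$ and a martingale of quadratic variation $O(N^{-d})$. This also gives tightness on $[t_0,T]$.

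Near time zero, colour each particle permanently by the cell of its initial angle. The oscillation bound of Section 6.1 applies to these colours. By Hoeffding's inequality, w.h.p.
$$N^{-d}\sum_{\text{particles}}\ \sup_{t\le t_0}\operatorname{dist}_S(\theta_t,\theta_0)\le C\sqrt{t_0}.$$
Together these give tightness on $[0,T]$, with limits continuous at $0$.

Section 6.2 does not involve the angle dynamics. Section 6.4 applies on each interval $[t_0,T]$, with the Fourier modes as the countable basis of functions $\omega$. Thus Proposition 6.1 holds, and we conclude as for Theorems 1 and 2. ∎
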